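\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title[Nahm's Problem for Almost All Symmetrizers]{Finiteness of Mizuno's Rank Two Table and Nahm's Problem for Almost All Symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P84, 33D15, 11F03, 11G55}

\keywords{Nahm sums; symmetrizable matrices; modular quadruples; asymptotic expansions; Kummer congruences}

\begin{abstract}
Mizuno's 14 sets of generalized rank two Nahm sums are now known to be modular, and the modular rank two sums have been classified for the symmetrizers $\diag(1,m)$ with $m\le 5$. We treat all symmetrizers at once. Apart from products of modular rank one sums, there are only finitely many modular rank two Nahm sums whose symmetrizer has distinct coprime entries. Hence all but finitely many such symmetrizers admit exactly 49 modular sums. In any rank $r$, a symmetrizer outside a finite union of hyperplanes admits exactly $7^r$ modular sums. The proofs rest on a Kummer type congruence for the asymptotic expansion of a Nahm sum.
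\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Few $q$-hypergeometric series are modular, and deciding which ones are is an old problem. Nahm \cite{Nahm} posed it for a class of series coming from conformal field theory. In the generalized form of Mizuno \cite{Mizuno}, these are the \emph{Nahm sums}
\begin{align}\label{eq-Nahm}
\widetilde{f}_{A,b,c,d}(q):=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12 n^\mathrm{T}ADn+n^\mathrm{T}b+c}}{(q^{d_1};q^{d_1})_{n_1}\cdots(q^{d_r};q^{d_r})_{n_r}},
\qquad (a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k).
\end{align}
Here $A\in\Q^{r\times r}$, $b\in\Q^r$, $c\in\Q$ and $d\in\Z_{>0}^r$. The matrix $D=\diag(d_1,\dots,d_r)$ is the \emph{symmetrizer}, and $AD$ must be symmetric and positive definite. We call $(A,b,d)$ a \emph{datum}. We call $(A,b,c,d)$ a \emph{modular quadruple} if \eqref{eq-Nahm} is a modular form of some weight on a subgroup of finite index in $\mathrm{SL}(2,\Z)$, poles at the cusps being allowed. In that case $c$ is determined by the datum. After rescaling $q$ one may assume that $\gcd(d_1,\dots,d_r)=1$.

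For $r=d=1$ the problem was solved by Terhoeven and Zagier \cite{Zagier}. The modular sums are those for which $(A,b)$ is one of
\begin{align}\label{eq-seven}
(2,0),\quad(2,1),\quad(1,0),\quad(1,\tfrac12),\quad(1,-\tfrac12),\quad(\tfrac12,0),\quad(\tfrac12,\tfrac12).
\end{align}
We say that a datum, or a quadruple, is \emph{split} if $A$ is diagonal and every pair $(A_{ii},b_i/d_i)$ occurs in \eqref{eq-seven}. Taking products of rank one sums gives $7^r$ split modular quadruples for every $d$.

In rank two, Mizuno \cite[Table 1]{Mizuno} found 14 sets of non-split candidates by a numerical search. They have $d=(1,2)$, $(1,3)$ or $(1,4)$. Four sets were justified in \cite{Mizuno}, and B.~Wang and L.~Wang \cite{WW} proved the modularity of eight more. The last two were settled when Xia \cite{Xia} and Mizuno \cite{Mizuno-KR} proved the Kanade--Russell identities modulo nine.

One then wants to know how far the table can be continued. The strongest results so far are due to Hakimoglu-Brown. He classified the modular sums with $d=(1,1)$ \cite{HB-sym}. For $d=(1,m)$ he bounded the degree of the associated number field by $24$, uniformly in $m$ \cite{HB-degree}. For $m=2,3,4,5$ he showed, with computer assistance, that there are exactly $77$, $57$, $53$ and $49$ modular quadruples, and he obtained partial results for other $m$ \cite{HB}. Finiteness in rank three is studied in \cite{rank3}. The rank two results leave open whether new examples keep appearing as $d$ varies. Our first theorem shows that they do not.

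\begin{theorem}\label{thm-rank2}
There are only finitely many non-split modular quadruples $(A,b,c,d)$ of rank two with $d_1\ne d_2$ and $\gcd(d_1,d_2)=1$. In particular, for all but finitely many ratios $d_2/d_1$, the modular quadruples are exactly the $49$ split ones.
\end{theorem}

The second assertion extends to every rank.

\begin{theorem}\label{thm-generic}
For each $r\ge2$ there is a finite set $\mathcal N_r\subset\Z^r\setminus\{0\}$ with the following property. If $d\in\Z_{>0}^r$ and $n^\mathrm{T}d\ne0$ for all $n\in\mathcal N_r$, then the modular quadruples with this $d$ are exactly the $7^r$ split ones. There is an algorithm which computes such a set from $r$.
\end{theorem}

The split quadruples are permuted by Mizuno's duality, which sends $(A,b)$ to $(A^{-1},A^{-1}b)$. So his duality conjecture, though false in general \cite{Wang-dual}, holds for all the symmetrizers in Theorem \ref{thm-generic}.

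Neither restriction in Theorem \ref{thm-rank2} can be dropped. For $d=(1,1)$ there is Zagier's infinite family $A=\left(\begin{smallmatrix}a&1-a\\1-a&a\end{smallmatrix}\right)$ \cite{Zagier}. In rank three, Durfee's identity $\sum_{i-j=n}q^{ij}/((q;q)_i(q;q)_j)=1/(q;q)_\infty$ and the first Rogers--Ramanujan identity give
\begin{align*}
\sum_{i,j,k\ge0}\frac{q^{ij+(i-j+k)^2+Nk^2}}{(q;q)_i(q;q)_j(q^N;q^N)_k}=\frac{\sum_{n\in\Z}q^{n^2}}{(q;q)_\infty(q^N;q^{5N})_\infty(q^{4N};q^{5N})_\infty}.
\end{align*}
Thus every $d=(1,1,N)$ admits a non-split modular quadruple.

We expect that in rank two the only exceptional ratios $d_2/d_1\ge1$ are $1,2,3,4$. We do not prove this. We have not run the algorithm of Theorem \ref{thm-generic}, and we give no numerical bound for the exceptions.

The starting point is the asymptotic test of Terhoeven and Zagier. Vlasenko and Zwegers \cite{VZ} wrote it as an infinite system of polynomial equations $\ell_2=\ell_3=\dots=0$. We regard $d$ as one of the unknowns, and instead of solving the first few equations we study those of index close to a large prime $p$. We show that $p\ell_{k+p-1}$ is congruent modulo $p$ to a derivative of $\ell_k$. This produces vector fields tangent to the solution set, and they force it to be linear in the cases we need. The search for such a congruence was suggested by the work of Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ} on the $p$-adic properties of these expansions. The first equations were analyzed at the prime $7$ in \cite{HB}.

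Section \ref{sec-pre} sets up the equations and contains some elementary lemmas. In Section \ref{sec-proofs} we establish the congruence, describe the components of the solution set, and then prove Theorems \ref{thm-generic} and \ref{thm-rank2}.

\section{Preliminaries}\label{sec-pre}
Put $\xi=z/(1-z)$, so that $z\partial_z=\xi(1+\xi)\partial_\xi$. For $n\ge3$ let
\begin{align*}
g_n(z):=-\sum_{k\ge1}k^{n-2}z^k=-(z\partial_z)^{n-2}\xi\in\Z[\xi].
\end{align*}
In particular $g_3=-\xi(1+\xi)$. For a prime $p\ge5$, Fermat's theorem gives
\begin{align}\label{eq-g}
g_{n+p-1}\equiv g_n\quad(n\ge3),\qquad g_{p+1}\equiv\xi^p-\xi\pmod p.
\end{align}
For scalars $d$ and $m$ we define $\beta_k(d,m)$ by
\begin{align}\label{eq-beta}
\frac{e^{ms}}{e^{ds}-1}=\sum_{k\ge0}\beta_k(d,m)s^{k-1}.
\end{align}
Then $\beta_0=1/d$, $d\beta_k$ is a homogeneous polynomial of degree $k$, and $\partial_m\beta_k=\beta_{k-1}$.

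Let $\mathcal X$ be the space of complex tuples $X=(z,d,P,m)$, where $z\in(\C\setminus\{0,1\})^r$, $d\in(\C^\times)^r$, $P$ is a symmetric $r\times r$ matrix and $m\in\C^r$. We write $\xi_i=z_i/(1-z_i)$. With new variables $v_1,\dots,v_r$ and $h$, set
\begin{align}\label{eq-U}
U(v):=\sum_{i=1}^r\sum_{\substack{k,j\ge0\\k+j\ge3}}g_{k+j}(z_i)\,\beta_k(d_i,m_i)\,h^{k-1}\frac{v_i^j}{j!}.
\end{align}
A term of \eqref{eq-U} is a \emph{vertex} of colour $i$ with $j$ legs. It is \emph{cubic} if $(k,j)=(0,3)$. We give $h$ weight $1$ and each $v_i$ weight $1/2$. A vertex then has weight $k-1+j/2\ge1/2$, with equality only for cubic vertices. Write $\partial_i=\partial/\partial v_i$ and let
\begin{align*}
\langle G\rangle:=\exp\Big(\frac h2\sum_{i,j}P_{ij}\partial_i\partial_j\Big)G\,\Big|_{v=0}
\end{align*}
be the Gaussian mean with covariance $hP$. It preserves weights, so we may define
\begin{align}\label{eq-Phi}
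\Phi:=\langle e^U\rangle=\exp\Big(\sum_{k\ge1}\ell_kh^k\Big),\qquad \ell_k\in\Q[\xi_i,d_i^{\pm1},P_{ij},m_i].
\end{align}
By Wick's theorem, $\ell_kh^k$ is a sum over the connected diagrams whose vertices have total weight $k$. An edge joining colours $i$ and $j$ carries the factor $hP_{ij}$. The function $\ell_k$ is homogeneous of degree $k$ in $(d,P,m)$.

Since $\partial_{m_i}U=h\partial_iU$, replacing $m$ by $m+u$ changes $U(v)$ into $U(v+hu)$. We also have
\begin{align}\label{eq-Gauss}
\begin{gathered}
\langle v_iG\rangle=h\sum_jP_{ij}\langle\partial_jG\rangle,\qquad h\langle\partial_ie^U\rangle=\partial_{m_i}\Phi,\\
h\langle\partial_i^2e^U\rangle=2\partial_{P_{ii}}\Phi,\qquad h\langle\partial_i\partial_je^U\rangle=\partial_{P_{ij}}\Phi\quad(i<j).
\end{gathered}
\end{align}
Our main object is the algebraic set
\begin{align*}
\V:=\{X\in\mathcal X:\ \ell_k(X)=0\text{ for all }k\ge2\}.
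\end{align*}

For a datum $(A,b,d)$, Nahm's equations
\begin{align}\label{eq-Nahm-eq}
1-z_i=\prod_jz_j^{A_{ij}}\qquad(1\le i\le r)
\end{align}
have a unique solution $z\in(0,1)^r$ \cite[Section 2]{Mizuno}. The \emph{point of the datum} is $(z,d,P,m)$, where
\begin{align}\label{eq-point}
P=(A+\diag(\xi_1,\dots,\xi_r))^{-1}D,\qquad m=PJ,\qquad J_i=\frac{b_i}{d_i}+\frac{\xi_i}2.
\end{align}
The matrix $P$ is real, symmetric and positive definite. The datum can be recovered from its point.

\begin{lemma}\label{lem-test}
(Cf.\ \cite[Theorem 2.1]{Mizuno}, \cite{Kanade} and \cite[Corollary 3.2]{VZ}.) If $(A,b,c,d)$ is modular, then the point of $(A,b,d)$ lies in $\V$.
\end{lemma}
\begin{proof}
In our notation, the expansion of Kanade and Mizuno states that, as $h\to0^+$,
\begin{align*}
\widetilde f_{A,b,c,d}(e^{-h})\sim Ce^{\Lambda/h-\gamma h}\big\langle\exp(J^\mathrm{T}v+U|_{m=0})\big\rangle
\end{align*}
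to all orders in $h$, for some constants $C>0$, $\Lambda$ and $\gamma$. Completing the square replaces $v$ by $v+hPJ$ and turns the mean into $e^{hJ^\mathrm{T}PJ/2}\Phi$. On the other hand, the expansion at the cusp $0$ shows that a nonzero modular form of weight $w$ equals $C'h^{-w}e^{\Lambda'/h}(1+O(h^N))$ for every $N$. Hence $w=0$ and $\log\Phi$ is a constant multiple of $h$.
\end{proof}

The rank one classification was proved in the following stronger form.

\begin{lemma}\label{lem-rank1}
(Cf.\ \cite{Zagier} and \cite[Section 3]{VZ}.) Let $r=1$. If $\ell_2=\ell_3=\ell_4=\ell_5=0$ at the point of a datum $(A,b,1)$, then $(A,b)$ occurs in \eqref{eq-seven}.
\end{lemma}

In the next two lemmas $p\ge5$ is a prime. We write $\nu$ for the $p$-adic valuation. The valuation of a Laurent polynomial is the least valuation of its coefficients.

\begin{lemma}\label{lem-moment}
For every multi-index $\alpha$ we have $\nu(\langle v^\alpha\rangle)\ge\frac12\nu(\alpha!)$. If $|\alpha|<p$, then
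\begin{align*}
\frac1{p!}\langle v_i^pv_j^pv^\alpha\rangle\equiv(hP_{ij})^p\langle v^\alpha\rangle\pmod p.
\end{align*}
\end{lemma}
\begin{proof}
The monomials in $\langle v^\alpha\rangle$ are the products $\prod_{i\le j}(hP_{ij})^{e_{ij}}$ with $\alpha_i=2e_{ii}+\sum_{j\ne i}e_{ij}$, where $e_{ji}=e_{ij}$. The coefficient is $\alpha!/(\prod_i2^{e_{ii}}\prod_{i\le j}e_{ij}!)$. Since $\prod_{i\le j}e_{ij}!^2$ divides $\alpha!$, the first claim follows.

For $v_i^pv_j^pv^\alpha$ the numerator has valuation $2$. So a monomial survives in the congruence only if one of its exponents is at least $p$, and this can only be $e_{ij}$. Now use $(p+a)!/p!\equiv a!$ and $(2p+a)!/p!^2\equiv2\,a!$ for $0\le a<p$, together with $2^p\equiv2$.
\end{proof}

The following is a form of Kummer's congruences for Bernoulli polynomials.

\begin{lemma}\label{lem-Kummer}
For $0\le k\le p-2$, both $\beta_k$ and $p\beta_{k+p-1}$ are $p$-integral, and
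\begin{align*}
p\beta_{k+p-1}\equiv-(d^p\partial_d+m^p\partial_m)\beta_k\pmod p.
\end{align*}
\end{lemma}
\begin{proof}
The Artin--Hasse series $E(s)=\exp(\sum_{n\ge0}s^{p^n}/p^n)$ is $p$-integral, and $e^s=E(s)(1-s^p/p)+O(s^{2p})$. Hence \eqref{eq-beta} equals
\begin{align*}
\frac{E(ms)}{E(ds)-1}-\frac{s^p}{p}\cdot\frac{e^{ms}}{e^{ds}-1}\Big(m^p-\frac{d^pe^{ds}}{e^{ds}-1}\Big)+O(s^{2p-3}).
\end{align*}
The first term is $p$-integral. The second is the result of applying $-p^{-1}s^{p-1}(d^p\partial_d+m^p\partial_m)$ to \eqref{eq-beta}.
\end{proof}

Finally, let $x$ be a holomorphic function with values in $\C\setminus\{0,1\}$ on a connected complex manifold. We put
\begin{align*}
\Omega(x):=\dd\log x\wedge\dd\log(1-x).
\end{align*}
Throughout, $\wedge$ is taken in the exterior square of the \emph{complex vector space} of holomorphic $1$-forms. It is not the product of differential forms.

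\begin{lemma}\label{lem-wedge}
We have $\Omega(x)=0$ if and only if $x$ is constant. If $\Omega(x)=\lambda\Omega(y)\ne0$ with $\lambda\in\C$, then $\lambda=\pm1$.
\end{lemma}
\begin{proof}
The first claim holds because $\dd\log(1-x)=\frac{x}{x-1}\dd\log x$. In the second, the two forms attached to $y$ span the same plane as those attached to $x$. Taking their quotient shows that $y$ is a M\"obius transform of $x$. Comparing poles on the $x$-sphere shows that this transformation permutes $0,1,\infty$. It is therefore composed of $x\mapsto1-x$ and $x\mapsto1/x$, and each of these changes the sign of $\Omega$.
\end{proof}

\section{Congruences and proofs of the theorems}\label{sec-proofs}
Let $I$ be the ideal generated by all $\ell_k$ with $k\ge2$. By Hilbert's basis theorem we may fix $K\ge2$ such that $I=(\ell_2,\dots,\ell_K)$. For a prime $p>6K+6$ we put
\begin{align*}
R:=\Z_{(p)}[\xi_i,d_i^{\pm1},P_{ij},m_i],\qquad\overline R:=R/pR.
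\end{align*}
The parts of $e^U$, $\Phi$ and $\log\Phi$ of weight at most $K+1$ have coefficients in $R$.

\subsection{A Kummer type congruence}
In $\overline R$ we write
\begin{align*}
M_i:=g_{p-1}(z_i),\qquad L_i:=g_p(z_i),\qquad\delta_i:=g_{p+1}(z_i)=\xi_i^p-\xi_i.
\end{align*}
Up to the factor $z_i^p-1$, the first two are the finite dilogarithm and the finite logarithm of \cite{EG}. We also set
\begin{align}
\theta&:=\sum_i(d_i^p\partial_{d_i}+m_i^p\partial_{m_i})+\sum_{i\le j}P_{ij}^p\partial_{P_{ij}},\nonumber\\
a&:=\frac12\sum_{i,j}P_{ij}^p\frac{L_iL_j}{d_id_j}-\sum_i\frac{d_i^pM_i}{d_i^2}.\label{eq-a}
\end{align}

\begin{prop}\label{prop-cong}
The coefficients of $p\Phi$ below $h^{p+K}$ lie in $R$. There are $a_0,a_1,\rho_1,\dots,\rho_r\in\overline R$ and a derivation
\begin{align}\label{eq-Theta}
\Theta=\theta+\sum_i\rho_iz_i\partial_{z_i}+\Theta'
\end{align}
of $\overline R$ such that
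\begin{align}\label{eq-cong}
p\Phi\equiv-h^{p-1}\big(\Theta\Phi+(ah^{-1}+a_0+a_1h)\Phi\big)\pmod{p,\ h^{p+K}}.
\end{align}
Here $\Theta'$ is a combination of the $\partial_{m_i}$ and $\partial_{P_{ij}}$ with coefficients in the ideal generated by all $\rho_i$ and $\delta_i$.
\end{prop}
\begin{proof}
(1) We first find the terms of $\Phi$ which are not $p$-integral. Expand $e^U$ into products $\prod_uu^{n_u}/n_u!$ over the vertices $u$, and consider a product of weight less than $p+K$. By Lemma \ref{lem-moment} its mean has valuation at least $\sum_uc_u$, where
\begin{align*}
c_u=n_u\nu(\beta_k)+\tfrac12\nu((n_uj)!)-n_u\nu(j!)-\nu(n_u!)
\end{align*}
for a vertex $u$ with indices $(k,j)$.

Suppose that $k<p-1$ and $j<p$. If $n_u<p$, then clearly $c_u\ge0$. If $n_u\ge p$, then $u$ has weight at most $1$, so $j\ge2$. Then $n_u!^2$ divides $(n_uj)!$, and again $c_u\ge0$.

By the bound on the weight, every other vertex in the product has one of three types:
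\begin{itemize}
\item[(I)] $k<p-1$ and $p\le j<2p$, of weight at least $p/2-1$;
\item[(II)] $k<p-1$ and $2p\le j<3p$, of weight at least $p-1$;
\item[(III)] $p-1\le k\le p+K$ and $j<p$, of weight at least $p-2$.
\end{itemize}
Since $3(p/2-1)\ge p+K$, the product contains at most two such vertices, and if it contains two then both have type I. We have $c_u\ge-n_u/2$ for type I. We have $c_u\ge-1$ for type II and, by Lemma \ref{lem-Kummer}, for type III. Valuations are integers. So the mean always has valuation at least $-1$, and it is $p$-integral unless the product contains two vertices of type I or one vertex of type II or III.

In each of these cases we may take out a factor $v_i^pv_j^ph^{-2}$ or $h^{p-2}$ of weight $p-2$. What remains has weight at most $K+1$ and degree at most $6K+6<p$ in $v$.

(2) We now add up these terms. Put
\begin{align*}
\widetilde U:=\sum_i\sum_{k,j\ge0}g_{k+j+p-1}(z_i)\,\beta_k(d_i,m_i)\,h^{k-1}\frac{v_i^j}{j!}.
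\end{align*}
In the range found in (1), the vertices of types I, II and III have the respective sums
\begin{align*}
\sum_i\frac{v_i^p}{p!}G_i,\qquad\sum_i\frac{v_i^{2p}}{2\,p!^2}G_i',\qquad\frac{h^{p-1}}pG'',
\end{align*}
where $G_i$, $G_i'$ and $G''$ are $p$-integral. By \eqref{eq-g} and Lemma \ref{lem-Kummer},
\begin{align*}
G_i\equiv\partial_i\widetilde U,\qquad G_i'\equiv\partial_i^2\widetilde U,\qquad G''\equiv-\theta\widetilde U\pmod p.
\end{align*}
Note that $\partial_i\partial_j\widetilde U=0$ for $i\ne j$. Lemma \ref{lem-moment} and Wilson's congruence $p/p!\equiv-1$ now give, modulo $(p,h^{p+K})$,
\begin{align}\label{eq-raw}
p\Phi\equiv-h^{p-1}\Big\langle\Big(\frac h2\sum_{i,j}P_{ij}^p\big(\partial_i\widetilde U\,\partial_j\widetilde U+\partial_i\partial_j\widetilde U\big)+\theta\widetilde U\Big)e^U\Big\rangle.
\end{align}

(3) It remains to express the mean in \eqref{eq-raw} through derivatives of $\Phi$. By \eqref{eq-g} we have $\widetilde U\equiv U+N$, where
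\begin{align*}
N&=\sum_i\Big(\frac{M_i+L_iv_i}{d_ih}+L_i\beta_1(d_i,m_i)+\delta_iQ_i\Big),\\
Q_i&=\frac{v_i^2}{2d_ih}+\beta_1(d_i,m_i)v_i+\beta_2(d_i,m_i)h.
\end{align*}
The terms free of $N$ contribute $\theta\Phi$. The other terms multiply $e^U$ by
\begin{align*}
h\sum_{i,j}P_{ij}^p\,\partial_jN\,\partial_iU+\frac h2\sum_{i,j}P_{ij}^p(\partial_iN\,\partial_jN+\partial_i\partial_jN)+\theta N.
\end{align*}
Since $h\partial_jN=L_j/d_j+\delta_j(v_j/d_j+h\beta_1(d_j,m_j))$, this factor is the sum of three parts:
\begin{itemize}
\item[(i)] $a/h$;
\item[(ii)] an $\overline R$-linear combination of $1$, $\partial_iU$ and $v_i/h$;
\item[(iii)] a combination of $v_iv_j/h$, $v_i$, $h$, $v_j\partial_iU$ and $h\partial_iU$ with coefficients in $(\delta_1,\dots,\delta_r)$.
\end{itemize}
Let $\mathcal M$ be the $\overline R$-span of $\Phi$, $h\Phi$, $\partial_{m_i}\Phi$ and $\partial_{P_{ij}}\Phi$. By \eqref{eq-Gauss}, $\langle Ge^U\rangle\in\mathcal M$ for each of the five kinds of $G$ listed in (iii). In particular $\langle Q_ie^U\rangle\in\mathcal M$. Again by \eqref{eq-Gauss}, part (ii) contributes a multiple of $\Phi$ and a sum $\sum_i\rho_i\langle\partial_ie^U\rangle$. Finally, $\partial_iU=z_i\partial_{z_i}U+g_3(z_i)Q_i$, and so
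\begin{align*}
\langle\partial_ie^U\rangle\in z_i\partial_{z_i}\Phi+\mathcal M.
\end{align*}
Collecting the terms gives \eqref{eq-Theta} and \eqref{eq-cong}.
\end{proof}

\begin{lemma}\label{lem-stable}
Let $\overline I$ be the ideal of $\overline R$ generated by $\ell_2,\dots,\ell_K$. For all sufficiently large $p$ we have $a\in\overline I$ and $\Theta\overline I\subset\overline I$.
\end{lemma}
\begin{proof}
Choose $N$ such that $\ell_2,\dots,\ell_K$ have coefficients in $\Z[1/N]$. The $\Z$-torsion of $\Z[1/N][\xi_i,d_i^{\pm1},P_{ij},m_i]/(\ell_2,\dots,\ell_K)$ is a finitely generated ideal, so a single integer kills it. Hence $I\cap R=(\ell_2,\dots,\ell_K)R$ for large $p$.

The coefficients of $p(\Phi-e^{\ell_1h})$ below $h^{p+K}$ lie in $I\cap R$. Therefore
\begin{align*}
p\Phi\equiv pe^{\ell_1h}\equiv-\ell_1^ph^pe^{\ell_1h}\equiv-\ell_1^ph^p\Phi\pmod{p,\ \overline I,\ h^{p+K}}.
\end{align*}
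We compare this with \eqref{eq-cong} and divide by $-h^{p-1}\Phi$, obtaining
\begin{align*}
ah^{-1}+a_0+a_1h+\sum_{k=1}^K(\Theta\ell_k)h^k\equiv\ell_1^ph\pmod{\overline I}.
\end{align*}
Thus $a\in\overline I$, and $\Theta\ell_k\in\overline I$ for $2\le k\le K$.
\end{proof}

\subsection{The components of $\V$}
We now return to characteristic zero. For a subset $W$ of $\mathcal X$, let $d(W)\subset\C^r$ be its image under the projection $X\mapsto d$.

\begin{theorem}\label{thm-component}
Let $W$ be an irreducible component of $\V$.
\begin{enumerate}
\item The Zariski closure of $d(W)$ is a linear subspace of $\C^r$.
\item If $z$ is constant on $W$, then the Zariski closure of $W$ in the space of all triples $(d,P,m)$ is a linear subspace.
\item For every $d'\in d(W)$ we have $\sum_i\Omega(z_i)/d_i'=0$ on the smooth locus of $W$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X'=(z',d',P',m')$ be a smooth point of $W$ with algebraic coordinates. Such points are dense in $W$. Let $F$ be a number field over which $W$ and $X'$ are defined. By the implicit function theorem, the coordinates on $W$ near $X'$ are power series over $F$ in local parameters $t=(t_1,\dots,t_s)$, and these series are integral at all but finitely many primes of $F$.

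There are infinitely many primes $\mathfrak p$ of $F$ whose residue field is a prime field $\F_p$. We use only these, and discard finitely many whenever necessary. Reducing the power series gives a homomorphism
\begin{align*}
\pi:\overline R\longrightarrow\F_p[[t]]
\end{align*}
which kills $\overline I$. If $x$ is one of $\xi_i,d_i,P_{ij},m_i$, then
\begin{align}\label{eq-Frob}
\pi(x^p)\equiv x(X')\pmod{\mathfrak p,\ (t)^p}.
\end{align}

Let $f$ be a polynomial over $F$ which vanishes on $W$. We claim that
\begin{align}\label{eq-tangent}
\pi(\Theta f)=0
\end{align}
for large $p$. The argument is the usual one for minimal primes of a differential ideal (cf.\ \cite{Seidenberg}). Since $W$ is a component, there are $n\ge1$ and a polynomial $G$ over $F$, not identically zero on $W$, with $Gf^n\in I\otimes F$. By Lemma \ref{lem-stable} we have $\Theta^n(Gf^n)\in\overline I$. Modulo $f$ this element equals $n!\,G(\Theta f)^n$. For large $p$ we have $\pi(f)=0$ and $\pi(n!\,G)\ne0$. As $\F_p[[t]]$ is a domain, \eqref{eq-tangent} follows.

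(1) Let $Y$ be the closure of $d(W)$, and let $f\in F[d_1,\dots,d_r]$ vanish on $Y$. Then $\Theta f=\sum_id_i^p\partial_{d_i}f$. By \eqref{eq-Frob} and \eqref{eq-tangent}, each Taylor coefficient at $X'$ of the function $\sum_id_i'\partial_{d_i}f$ on $W$ vanishes modulo infinitely many primes. So this function is zero. Thus the constant vector field $\sum_id_i'\partial_{d_i}$ preserves the ideal of $Y$, and Taylor's formula gives $Y+\C d'=Y$. The vectors $u$ with $Y+\C u=Y$ form a linear subspace $Y_0$. It contains a dense subset of $Y$, so $Y\subset Y_0$. Since $Y$ is invariant under translation by $Y_0$, we have $Y=Y_0$.

(2) Taking $f=\xi_i-\xi_i'$ in \eqref{eq-tangent} gives $\pi(\rho_i)\,\xi_i'(1+\xi_i')=0$, so $\pi(\rho_i)=0$. Also $\pi(\delta_i)=0$, because $\pi(\xi_i)\in\F_p$. By \eqref{eq-Theta} and \eqref{eq-tangent}, we get $\pi(\theta f)=0$ for every polynomial $f$ in $(d,P,m)$ over $F$ which vanishes on $W$. The argument of (1) now applies with $(d,P,m)$ in place of $d$.

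(3) By density it is enough to treat the point $X'$. Put
\begin{align*}
\eta_i=\dd\log z_i,\qquad\omega_i=(\xi_i'-\xi_i)\eta_i=\xi_i'\,\dd\log z_i+\dd\log(1-z_i),
\end{align*}
so that $\eta_i\wedge\omega_i=\Omega(z_i)$. For $\sigma,\tau\in\C^r$ define germs $\widehat L_i$ and $\widehat M_i$ at $X'$, which are functions of $z_i$, by
\begin{align*}
\dd\widehat L_i=\omega_i,\qquad\dd\widehat M_i=\widehat L_i\eta_i,\qquad\widehat L_i(X')=\sigma_i,\qquad\widehat M_i(X')=\tau_i.
\end{align*}
The Taylor coefficients of
\begin{align*}
\widehat a:=\frac12\sum_{i,j}P_{ij}'\frac{\widehat L_i\widehat L_j}{d_id_j}-\sum_i\frac{d_i'\widehat M_i}{d_i^2}
\end{align*}
are polynomials in $\sigma$ and $\tau$ over $F$.

We have $z_i\partial_{z_i}M_i=L_i$ and $z_i\partial_{z_i}L_i=\xi_i^p-\xi_i$. By \eqref{eq-Frob}, the series $\pi(L_i)$ and $\pi(M_i)$ therefore satisfy the same differential equations as $\widehat L_i$ and $\widehat M_i$, up to any fixed order once $p$ is large. Moreover $\pi(a)=0$ by Lemma \ref{lem-stable}. In view of \eqref{eq-a}, any finitely many Taylor coefficients of $\widehat a$ have a common zero modulo infinitely many primes, namely the constant terms of $\pi(L_i)$ and $\pi(M_i)$. Hence these coefficients do not generate the unit ideal of $F[\sigma,\tau]$. By the Nullstellensatz we can choose $\sigma,\tau\in\C^r$ with $\widehat a=0$.

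We continue this identity analytically in the smooth locus of $W$. A loop $\gamma$ based at $X'$ adds $\int_\gamma\eta_i$ to $\log z_i$ and $\int_\gamma\omega_i$ to $\widehat L_i$. It adds $(\int_\gamma\omega_i)\log z_i$ and a constant to $\widehat M_i$. So the commutator of two loops $\gamma,\gamma'$, taken in a suitable order, fixes every $\widehat L_i$ and adds
\begin{align*}
\Delta_i=\int_\gamma\eta_i\int_{\gamma'}\omega_i-\int_{\gamma'}\eta_i\int_\gamma\omega_i
\end{align*}
to $\widehat M_i$. Evaluating the continued identity at $X'$ gives $\sum_i\Delta_i/d_i'=0$.

A linear combination of logarithmic differentials whose periods all vanish is zero. Indeed, it has no residues on a smooth projective compactification, so it is holomorphic and exact there. Thus the periods span the dual of the space generated by the $\eta_i$ and $\omega_i$. Since $\gamma$ and $\gamma'$ were arbitrary, $\sum_i\eta_i\wedge\omega_i/d_i'=0$.
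\end{proof}

\subsection{Generic symmetrizers}
Let $\mathcal S$ be the set of $X\in\mathcal X$ such that $P$ is diagonal and each rank one point $(z_i,1,P_{ii}/d_i,m_i/d_i)$ satisfies $\ell_2=\dots=\ell_5=0$. By \eqref{eq-point} and Lemma \ref{lem-rank1}, a datum whose point lies in $\mathcal S$ is split.

\begin{prop}\label{prop-split}
If $W$ is an irreducible component of $\V$ and $d(W)$ is dense in $\C^r$, then $W\subset\mathcal S$.
\end{prop}
\begin{proof}
Theorem \ref{thm-component}(3) gives $\Omega(z_i)=0$ for all $i$, so $z$ is constant on $W$. By Theorem \ref{thm-component}(2), the closure $\overline W$ is a vector space. The functions $d_i$, $P_{ij}$ and $m_i$ are linear forms on it, and $d_1,\dots,d_r$ are independent. The rational function $\ell_2$ vanishes on $\overline W$. We fix $i$ and examine the poles of its terms along $d_i=0$.

A diagram for $\ell_2$ has at most four vertices. A vertex of colour $i$ contributes at most a simple pole. Write $c_j=g_3(z_j)/(6d_j)$ for the coefficient of the cubic vertex of colour $j$, and note that $g_3(z_j)\ne0$. A pole of order four can only come from four cubic vertices of colour $i$. The connected diagrams of this kind contribute
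\begin{align*}
\frac{11!!-3\cdot15^2}{4!}c_i^4P_{ii}^6=405\,c_i^4P_{ii}^6.
\end{align*}
Hence $d_i$ divides $P_{ii}$.

Now every edge between two vertices of colour $i$ contributes a factor $d_i$. Consider the subgraph formed by the vertices of colour $i$ and the edges between them. Each connected piece of it gives at most a simple pole, and can do so only if it is a tree. A double pole therefore needs two trees, and also a vertex of another colour to keep the diagram connected. The free legs of the trees must all be joined to other colours.

A tree of weight $1/2$ has three free legs, and a tree of weight $1$ has at least two. If the two trees had total weight $3/2$, their five or more free legs would have to end at a single cubic vertex, which is impossible. So both trees are cubic vertices. A vertex of weight $1$ has at most four legs, so the six free legs end at two cubic vertices of other colours. The connected diagrams of this kind contribute
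\begin{align*}
\frac{6!-2\cdot3!^2}{2!\,2!}\,c_i^2\Big(\sum_{j\ne i}c_jP_{ij}^3\Big)^2.
\end{align*}
All other diagrams have at most a simple pole. It follows that
\begin{align}\label{eq-cubic}
\sum_{j\ne i}g_3(z_j)\frac{P_{ij}^3}{d_j}=0\quad\text{on the hyperplane $d_i=0$ of $\overline W$}.
\end{align}
The forms $d_j$ with $j\ne i$ remain independent on this hyperplane. The pole of \eqref{eq-cubic} along $d_j=0$ shows that $P_{ij}=\alpha_jd_j$ on the hyperplane, for constants $\alpha_j$. Then \eqref{eq-cubic} reads $\sum_{j\ne i}g_3(z_j)\alpha_j^3d_j^2=0$, so every $\alpha_j$ is zero. Thus $d_i$ divides $P_{ij}$ on $\overline W$. By symmetry so does $d_j$, and therefore $P_{ij}=0$ for $i\ne j$.

Now $\Phi$ is a product of rank one series. By homogeneity,
\begin{align*}
\ell_k=\sum_id_i^k\,\ell_k^{(i)}(m_i/d_i),
\end{align*}
where $\ell_k^{(i)}(\mu)$ is the rank one coefficient at $(z_i,1,P_{ii}/d_i,\mu)$. It is a polynomial in $\mu$ with constant coefficients. The polynomial $\ell_2^{(i)}$ has leading term $g_3(z_i)\mu^3/6$, which comes from the vertex $(k,j)=(3,0)$. As $\ell_2$ has no pole along $d_i=0$, the ratio $m_i/d_i$ is constant. The independence of the $d_i$ now forces $\ell_k^{(i)}(m_i/d_i)=0$ for all $i$ and all $k\ge2$.
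\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
The set $\V$ has finitely many irreducible components. By Theorem \ref{thm-component}(1) and Proposition \ref{prop-split}, $d(\V\setminus\mathcal S)$ lies in a finite union of proper linear subspaces. The rational points of each such subspace lie in a hyperplane $n^\mathrm{T}d=0$ with $n\in\Z^r\setminus\{0\}$. If $d$ avoids these hyperplanes and $(A,b,c,d)$ is modular, then its point lies in $\mathcal S$ by Lemma \ref{lem-test}. So the quadruple is split.

To compute $\mathcal N_r$, let $\V_N\subset\mathcal X$ be defined by $\ell_2=\dots=\ell_N=0$. For $N=2,3,\dots$, compute the irreducible components of the closure of $d(\V_N\setminus\mathcal S)$ by elimination. Stop as soon as each of them lies in a hyperplane. This happens at the latest when $N=K$. Since $\V\subset\V_N$, the hyperplanes obtained have the required property.
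\end{proof}

\subsection{The rank two case}
From now on $r=2$. We still have to exclude infinite families with a fixed $d$.

\begin{lemma}\label{lem-line}
Let $(z,d,P,m)\in\mathcal X$ be real, with $d_1,d_2>0$. Let $w,u\in\mathbb R^2$ be not both zero. If $(z,d,P+tww^\mathrm{T},m+tu)\in\V$ for all $t$, then $d_1=d_2$.
\end{lemma}
\begin{proof}
Put $\Psi(y)=\langle e^{U(v+y)}\rangle$, computed at $(z,d,P,m)$. The formal stationary phase expansion gives
\begin{align*}
\log\Psi(y)=h^{-1}\psi(y)+\sum_{k\ge0}h^k\psi_k(y)
\end{align*}
with real power series $\psi$ and $\psi_k$, where $\psi(y)=O(|y|^3)$ and $\psi_0(0)=0$. The leading term is the critical value of the phase. It satisfies
\begin{align}\label{eq-tree}
\nabla\psi(y)=\phi(v),\quad\text{where}\quad v=y+P\phi(v).
\end{align}
Here $\phi$ is the gradient of the coefficient of $h^{-1}$ in $U$, that is,
\begin{align}\label{eq-phi}
\phi_i(v)=\frac1{d_i}\Big(\log\frac{1-z_ie^{v_i}}{1-z_i}+\xi_iv_i\Big)=O(v_i^2).
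\end{align}

Let $\Phi_t$ be the series \eqref{eq-Phi} at the point with parameter $t$, and let $T$ be a standard normal variable. Covariances of independent Gaussian vectors add, and a change of $m$ translates $v$. Hence
\begin{align*}
\Phi_t=\mathbb E\,\Psi(\varepsilon Tw+\varepsilon^2u),\qquad\varepsilon=(th)^{1/2}.
\end{align*}
We claim that $\psi(\varepsilon Tw+\varepsilon^2u)=0$ identically. Suppose instead that it equals $\varepsilon^nG(T)+O(\varepsilon^{n+1})$ with a nonzero real polynomial $G$. Then $n\ge3$.

Give $\varepsilon$ degree $1$ and $h$ degree $n$. Every term of $\log\Psi(\varepsilon Tw+\varepsilon^2u)$ has positive degree, except $\varepsilon^nh^{-1}G(T)$, which has degree zero. So the part of $\log\Phi_t$ of degree zero is
\begin{align*}
\log\mathbb E\exp\big(\varepsilon^nh^{-1}G(T)\big)=\sum_{j\ge1}\frac{\kappa_j}{j!}\,t^{nj/2}h^{j(n-2)/2},
\end{align*}
where $\kappa_j$ is the $j$-th cumulant of $G(T)$. By assumption $\log\Phi_t$ involves only the first power of $h$. Hence $\kappa_j=0$ unless $j(n-2)=2$.

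If $n=3$, then $G=CT^3$ with $C\ne0$, and $\kappa_4=9720\,C^4\ne0$. This is a contradiction. If $n\ge4$, then the variance $\kappa_2$ is zero, so $G$ is a nonzero constant. Then $\kappa_1\ne0$, which forces $n=4$. But $\psi(\varepsilon^2u)=O(\varepsilon^6)$, so $G(0)=0$ when $n=4$. This proves the claim.

Thus $\psi$ vanishes on the span of $w$ and $u$. Take a nonzero vector $y_0$ in this span, and let $v(s)$ be the analytic solution of \eqref{eq-tree} for $y=sy_0$ near $s=0$. Along this curve we have
\begin{align*}
v=sy_0+P\phi,\qquad y_0^\mathrm{T}\phi=0.
\end{align*}
Put $x_i(s)=z_ie^{v_i(s)}$. By \eqref{eq-phi} we have $\Omega(x_i)/d_i=\dd v_i\wedge\dd\phi_i$. Since $P$ is symmetric,
\begin{align*}
\frac{\Omega(x_1)}{d_1}+\frac{\Omega(x_2)}{d_2}=\dd s\wedge\dd(y_0^\mathrm{T}\phi)+\sum_{i,j}P_{ij}\,\dd\phi_j\wedge\dd\phi_i=0.
\end{align*}
The functions $x_1$ and $x_2$ are not both constant, because $v'(0)=y_0$. Lemma \ref{lem-wedge} gives $d_1=d_2$.
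\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rank2}]
By Lemma \ref{lem-test} and Proposition \ref{prop-split}, the point of a non-split modular quadruple lies on a component $W$ of $\V$ for which $d(W)$ is not dense. By Theorem \ref{thm-component}(1), $d(W)$ then lies in a line through the origin. This line contains at most one pair $d$ of coprime positive integers. As $\V$ has finitely many components, it suffices to show that, if $d_1\ne d_2$, then $W$ contains the point of at most one datum with this $d$.

Suppose that it contains two. Since $d_1\ne\pm d_2$, Theorem \ref{thm-component}(3) and Lemma \ref{lem-wedge} show that $z$ is constant on $W$. So the two points are $(z,d,P,m)$ and $(z,d,P',m')$ with $(P,m)\ne(P',m')$. By Theorem \ref{thm-component}(2), the whole line through them lies in $\V$.

Let $\lambda_i=\log(1-z_i)+\xi_i\log z_i$, which is negative. By \eqref{eq-Nahm-eq} and \eqref{eq-point},
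\begin{align*}
PD^{-1}\lambda=(\log z_1,\log z_2)^\mathrm{T}=P'D^{-1}\lambda.
\end{align*}
The real symmetric matrix $P'-P$ therefore has rank at most one. After interchanging the two points if necessary, $P'-P=ww^\mathrm{T}$ with $w\in\mathbb R^2$. Lemma \ref{lem-line} with $u=m'-m$ gives $d_1=d_2$, a contradiction.
\end{proof}

\end{document}
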